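\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\fn{\mathfrak{n}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title[Torus quotients of Grassmannians]{Projective normality of torus quotients of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r<n$ be coprime positive integers. The quotient of the Grassmannian $\Gr(r,n)$ by the maximal torus is the moduli space of stable configurations of $n$ points in $\PP^{r-1}$. We prove that, in characteristic zero, its ring of invariants is generated by the invariants of lowest degree. For $r=2$ this is a theorem of Kempe. We also bound the degrees of generators for arbitrary weights, and we determine the quadratic relations in the coprime case.
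\end{abstract}

\maketitle

\section*{Introduction}
Consider the polynomial functions of $n$ vectors in $\kk^r$ that are invariant under $\SL_r$ and have the same degree in each vector. They form a graded ring $R$, and
\[
\Proj R=(\PP^{r-1})^n/\!\!/\SL_r=\Gr(r,n)/\!\!/T,
\]
where $T$ is the diagonal torus. As a vector space, $R$ is spanned by products of $r\times r$ determinants. It is much harder to find generators of $R$ as an algebra. For $r=2$, A.~Kempe proved in 1894 that the invariants of lowest degree suffice (\cite{Kempe}; see \cite{HMSV} for a modern treatment).

For $r\ge3$ the statement can fail. The invariants of lowest degree of six points in the plane define a double cover of $\PP^4$ (\cite{DO}), and they do not generate $R$ whenever $n=2r\ge 6$ (\cite{NS}). In these examples there are strictly semistable configurations. There are none if $r$ and $n$ are coprime, and the quotient is then smooth (\cite{Kannan}). This leaves the question whether Kempe's theorem holds in the coprime case. Equivalently, is $\Gr(r,n)/\!\!/T$ projectively normal for the descent of $O(n)$? Projective normality of torus quotients is studied in \cite{BKS,NPJ,NS} by means of standard monomials and graphs. To my knowledge, the question has remained open in general for $3\le r\le n-3$.

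We answer it affirmatively in characteristic zero. The answer follows from a general fact about the Pl\"ucker algebra of $\Gr(r,n)$: if two weight spaces have proportional weights and degrees at least $n-1$, then their product is a full weight space.

\begin{remarks*}
(1) The closest general results that I know are due to B.~Howard and T.~McAllister. By \cite{Howard}, the invariants of lowest degree have no common semistable zero. By \cite{HM}, the ring $R$ is generated in degrees smaller than its Krull dimension, that is, in degrees at most $(r-1)(n-r-1)$ when $2\le r\le n-2$. Here the lowest degree is counted as one. We obtain the bound $2\gcd(r,n)-1$. The results of \cite{Howard,HM} apply to all flag varieties of type $A$, whereas ours concern only Grassmannians.

(2) The Gelfand--Tsetlin degeneration of a ring of this kind may need generators of degree exponential in $n$ (\cite{HM}). Our argument uses no toric degeneration. Its ingredients are skew Howe duality and Kostant's theorem on Lie algebra homology.
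\end{remarks*}

\section{Main results}

\subsection{Summary of main results}
The ground field $\kk$ is algebraically closed of characteristic zero. Let $n\ge2$, write $[n]=\{1,\dots,n\}$, and fix a finite-dimensional vector space
\[
E=E_1\oplus\dots\oplus E_n.
\]
The torus $T=(\kk^\times)^n$ acts by scaling the summands. Fix $r$ with $0<r<\dim E$, and let $\Gr$ be the Grassmannian of $r$-dimensional quotients of $E$. Set
\[
V_a=H^0(\Gr,O(a)).
\]
This is the irreducible representation of $\GL(E)$ with highest weight $(a^r)$. For $\chi\in\Z^n$, let $V_{a,\chi}\subset V_a$ be the subspace of $T$-weight $\chi$. We write $\chi(B)=\sum_{i\in B}\chi_i$ for $B\subset[n]$, and $|\chi|=\chi([n])$. Thus $V_{a,\chi}=0$ unless $|\chi|=ar$.

\begin{THEOREM}\label{th:mult}
Let $a,b\ge n-1$. Suppose $\chi,\chi'\in\Z_{\ge0}^n$ satisfy $|\chi|=ar$ and $\chi/a=\chi'/b$. Then the multiplication map
\[
V_{a,\chi}\otimes V_{b,\chi'}\to V_{a+b,\chi+\chi'}
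\]
is surjective.
\end{THEOREM}

In the rest of this section, each $E_i$ is a line with basis $e_i$. Then $\Gr=\Gr(r,n)$, and $V_{a,\chi}$ is the space of $\SL_r$-invariant polynomials of multidegree $\chi$ in $n$ vectors. Given $m\ge1$ and $\chi\in\Z^n_{\ge0}$ with $|\chi|=mr$, put
\[
R(\chi)=\bigoplus_{k\ge0}R_k,\qquad R_k=V_{km,k\chi}.
\]
This is the ring of invariants of $n$ points of $\PP^{r-1}$ with weights $\chi_1,\dots,\chi_n$.

\begin{THEOREM}\label{th:gen}
Set $k_0=\lceil (n-1)/m\rceil$.
\begin{enumerate}
\item The algebra $R(\chi)$ is generated in degrees at most $2k_0-1$.
\item For every $k\ge k_0$, the algebra $\bigoplus_{l\ge0}R_{lk}$ is generated by $R_k$.
\item The algebra $R(r,\dots,r)$ is generated in degree one. Hence $\Gr(r,n)/\!\!/T$ is projectively normal for the descent of $O(n)$.
\end{enumerate}
\end{THEOREM}

The ring $R$ of the introduction is $R(r/h,\dots,r/h)$ with $h=\gcd(r,n)$. For it, $m=n/h$ and $k_0\le h$. So $R$ is generated in degrees at most $2h-1$, and in degree one when $h=1$.

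We now describe the relations. Let $\Lambda$ be the exterior algebra on generators $e_{ip}$, where $i\in[n]$ and $1\le p\le a+b$. For $J=\{i_1<\dots<i_s\}\subset[n]$, set $e_{J,p}=e_{i_1p}\cdots e_{i_sp}$. Let $[J]\in V_1$ be the Pl\"ucker coordinate if $|J|=r$, and zero otherwise. Define a linear map
\begin{equation}\label{eq:beta}
\begin{gathered}
\beta:\Lambda\to V_a\otimes V_b,\\
e_{J_1,1}\cdots e_{J_{a+b},a+b}\mapsto[J_1]\cdots[J_a]\otimes[J_{a+1}]\cdots[J_{a+b}].
\end{gathered}
\end{equation}
The operators $x^{(i)}_{pq}=e_{ip}\,\partial/\partial e_{iq}$ with $p\le a<q$ commute with one another.

\begin{THEOREM}\label{th:rel}
Suppose that $\gcd(r,n)=1$ and $2\le r\le n-2$, and let $R=R(r,\dots,r)$. Fix $k,l\ge1$, and take $a=kn$, $b=ln$. The kernel of $R_k\otimes R_l\to R_{k+l}$ is spanned by the elements
\[
\beta\Bigl(\det\bigl(x^{(i)}_{p_sq_s}\bigr)_{1\le i,s\le n}\cdot w\Bigr).
\]
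Here $p_s\le a<q_s$ for all $s$, and $w$ is a monomial that contains, for every $i$, exactly $kr-1$ generators $e_{ip}$ with $p\le a$ and exactly $lr+1$ generators $e_{iq}$ with $q>a$.
\end{THEOREM}

\begin{remarks*}
(1) The images of these elements in the symmetric square of $R_1$, for $k=l=1$, span the quadrics that contain $\Gr(r,n)/\!\!/T$. We do not prove that these quadrics generate its ideal.

(2) Theorem~\ref{th:mult} needs some lower bound on $a$ and $b$: the example of six points in the plane has $a=b=2$. We do not claim that $n-1$ is the best bound.
\end{remarks*}

\subsection{Organization}
Section~\ref{sc:homology} contains an estimate for the weights in the homology of an abelian nilradical. In Section~\ref{sc:complex}, we construct a $\Z^n$-graded complex whose zeroth homology is $V_{a+b,\chi+\chi'}$, and we reduce Theorem~\ref{th:mult} to a vanishing statement for certain quotients of this complex. The statement is proved in Section~\ref{sc:proof}. Theorems~\ref{th:gen} and~\ref{th:rel} are proved in Section~\ref{sc:ring}.

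\section{Homology of an abelian nilradical}\label{sc:homology}
Let $U=U_1\oplus U_2$, where $\dim U_1=a\ge1$ and $\dim U_2=b\ge1$. Set
\[
L=\GL(U_1)\times\GL(U_2),\qquad \fn=\Hom(U_2,U_1)\subset\mathfrak{gl}(U).
\]
The Lie algebra $\fn$ is abelian. For a finite-dimensional representation $W$ of $\GL(U)$, the homology $H_j(\fn,W)$ is computed by the complex of $L$-modules $\bigwedge^j\fn\otimes W$ with differential
\begin{equation}\label{eq:CE}
\xi_1\wedge\dots\wedge\xi_j\otimes w\mapsto\sum_{s=1}^j(-1)^{s-1}\,\xi_1\wedge\dots\wedge\widehat{\xi_s}\wedge\dots\wedge\xi_j\otimes\xi_sw.
\end{equation}
We say that an $L$-module has \emph{$U_1$-degree} $c$ if every scalar $z\in\GL(U_1)$ acts on it by $z^c$. For instance, $\fn$ has $U_1$-degree one.

\subsection{Kostant's theorem}
For a subset $I\subset[a+b]$ with $a$ elements, let $I^c$ be its complement, and put
\[
\ell(I)=\#\{(x,y)\in I\times I^c : x<y\}.
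\]
The following is the special case of \cite[Theorem~5.14]{Kostant} that we need, stated for homology.

\begin{theorem}[B.~Kostant]\label{th:Kostant}
Let $W_\kappa$ be the irreducible representation of $\GL(U)$ with highest weight $\kappa_1\ge\dots\ge\kappa_{a+b}$. Then $H_j(\fn,W_\kappa)$ is a direct sum of irreducible $L$-modules, one for each $I$ with $|I|=a$ and $\ell(I)=j$. The highest weights of this summand for $\GL(U_1)$ and $\GL(U_2)$ are
\[
\bigl(\kappa_x+\#\{y\in I^c:y>x\}\bigr)_{x\in I}\quad\text{and}\quad\bigl(\kappa_y-\#\{x\in I:x<y\}\bigr)_{y\in I^c}.
\]
In particular, its $U_1$-degree is $j+\kappa(I)$, where $\kappa(I)=\sum_{x\in I}\kappa_x$.
\end{theorem}

\subsection{An estimate in low degrees}
For $1\le s<a+b$, set
\[
u_s=\#\{x\in I:x\le s\},\qquad v_s=\#\{y\in I^c:y>s\}.
\]
Then $0\le u_s\le a$, $0\le v_s\le b$, and
\begin{equation}\label{eq:uv}
s=u_s+b-v_s,\qquad \ell(I)\ge u_sv_s.
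\end{equation}
Summation by parts gives
\begin{equation}\label{eq:parts}
\begin{aligned}
\kappa(I)-\frac{a}{a+b}|\kappa|
&=\sum_{s=1}^{a+b-1}(\kappa_s-\kappa_{s+1})\Bigl(u_s-\frac{as}{a+b}\Bigr)\\
&=\frac{ab}{a+b}\sum_{s=1}^{a+b-1}(\kappa_s-\kappa_{s+1})\Bigl(\frac{u_s}{a}+\frac{v_s}{b}-1\Bigr).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:estimate}
Suppose $\ell(I)<\min(a,b)$. Then every non-increasing sequence $\kappa$ satisfies
\[
\kappa(I)\le\frac{a}{a+b}|\kappa|.
\]
If equality holds, then $u_s/a+v_s/b=1$ for every $s$ such that $\kappa_s>\kappa_{s+1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:parts}, it is enough to show that $u_s/a+v_s/b\le1$ for all $s$. If this fails for some $s$, then $u_s,v_s\ge1$ and $u_s+v_s>\min(a,b)$. Therefore
\[
\ell(I)\ge u_sv_s\ge u_s+v_s-1\ge\min(a,b),
\]
contrary to the hypothesis.
\end{proof}

\section{The multiplication complex}\label{sc:complex}
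In this section and the next, the spaces $E_i$ have arbitrary dimensions. We fix $a,b\ge1$ and $\chi,\chi'\in\Z^n_{\ge0}$ with $|\chi|=ar$ and $\chi/a=\chi'/b$. Put $\psi=\chi+\chi'$.

\subsection{Skew Howe duality}
For an $L$-module $N$, let $N^{(r)}$ be the subspace on which $L$ acts by the character $(g_1,g_2)\mapsto(\det g_1\cdot\det g_2)^r$. The functor $N\mapsto N^{(r)}$ is exact, and $N^{(r)}$ has $U_1$-degree $ar$.

Recall the decomposition of $\GL(E)\times\GL(U)$-modules (see \cite{Howe})
\begin{equation}\label{eq:Howe}
\Lambda:=\textstyle\bigwedge(E\otimes U)=\bigoplus_\lambda S_\lambda E\otimes S_{\lambda'}U.
\end{equation}
Here $S_\lambda$ is the Schur functor and $\lambda'$ is the transposed partition. The $V_{a+b}$-isotypic component for $\GL(E)$ is the single summand $V_{a+b}\otimes(\det U)^r$.

Choose bases of $U_1$ and $U_2$. They identify $\Lambda$ with $(\bigwedge E)^{\otimes(a+b)}$. Let $\beta_U:\Lambda\to V_{a+b}$ be the projection to $(\bigwedge^rE)^{\otimes(a+b)}=V_1^{\otimes(a+b)}$ followed by multiplication. It is nonzero and $\GL(E)$-equivariant. Hence it is an isomorphism on the summand $V_{a+b}\otimes(\det U)^r$ and vanishes on all the other summands of \eqref{eq:Howe}.

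The same construction for $U_1$ and $U_2$ gives a map
\[
\beta=\beta_{U_1}\otimes\beta_{U_2}:\Lambda=\textstyle\bigwedge(E\otimes U_1)\otimes\bigwedge(E\otimes U_2)\to V_a\otimes V_b,
\]
which is \eqref{eq:beta} when the $E_i$ are lines. It is an isomorphism on $\Lambda^{(r)}$ and vanishes on the other $L$-isotypic components. Its composition with multiplication is $\beta_U$.

\begin{lemma}\label{lm:mult}
The maps $\beta$ and $\beta_U$ identify the projection $\Lambda^{(r)}\to H_0(\fn,\Lambda)^{(r)}$ with the multiplication map $V_a\otimes V_b\to V_{a+b}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{th:Kostant} for $j=0$, we have $H_0(\fn,W_\kappa)^{(r)}=0$ unless $\kappa=(r,\dots,r)$. So only the summand $V_{a+b}\otimes(\det U)^r$ contributes to $H_0(\fn,\Lambda)^{(r)}$, and $\fn$ acts trivially on this summand. Thus $\beta_U$ induces an isomorphism $H_0(\fn,\Lambda)^{(r)}\to V_{a+b}$.
\end{proof}

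\subsection{Construction of the complex}
The subspace of $T$-weight $\psi$ in $\Lambda$ is the $\GL(U)$-module
\[
M=M_1\otimes\dots\otimes M_n,\qquad M_i=\textstyle\bigwedge^{\psi_i}(E_i\otimes U).
\]
As an $L$-module, $M_i$ is the direct sum over $c\in\Z$ of
\[
M_{i,c}=\textstyle\bigwedge^{\chi_i+c}(E_i\otimes U_1)\otimes\bigwedge^{\chi'_i-c}(E_i\otimes U_2),
\]
and $\fn M_{i,c}\subset M_{i,c+1}$. For $d\in\Z^n$, set $M(d)=\bigotimes_iM_{i,d_i}$. We consider the finite-dimensional complex
\[
C=\bigl(\textstyle\bigwedge^\bullet\fn\otimes M\bigr)^{(r)}.
\]

The module $\bigwedge^j\fn\otimes M(d)$ has $U_1$-degree $j+ar+|d|$, where $|d|=\sum_id_i$. It can contribute to $C$ only if $j=-|d|$. Therefore
\[
C=\bigoplus_{d\in\Z^n,\ |d|\le0}C(d),\qquad C(d)=\bigl(\textstyle\bigwedge^{-|d|}\fn\otimes M(d)\bigr)^{(r)},
\]
and $C(d)$ lies in homological degree $-|d|$.

The differential is $\partial=\partial_1+\dots+\partial_n$, where $\partial_i$ is given by \eqref{eq:CE} with $\fn$ acting on the factor $M_i$ alone. The operator $\partial_i$ increases $d_i$ by one and preserves the other coordinates of $d$. Since $\fn$ is abelian, $\partial_i^2=0$ and $\partial_i\partial_{i'}=-\partial_{i'}\partial_i$.

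The summand $C(0)$ is a subcomplex concentrated in degree zero. By Lemma~\ref{lm:mult}, the induced map
\begin{equation}\label{eq:map}
C(0)\to H_0(C)
\end{equation}
is the multiplication map $V_{a,\chi}\otimes V_{b,\chi'}\to V_{a+b,\psi}$.

\subsection{A resolution of $C(0)$}
For $A\subset[n]$, the summands $C(d)$ with $d_i\ge0$ for some $i\in A$ span a subcomplex of $C$. Denote the quotient by
\[
C^A=\bigoplus_{d_i<0\text{ for all }i\in A}C(d).
\]
Put $D^p=\bigoplus_{|A|=p}C^A$, so that $D^0=C$. The projections $C^A\to C^{A\cup\{i\}}$, taken with the usual alternating signs, define morphisms of complexes $D^p\to D^{p+1}$.

\begin{lemma}\label{lm:Cech}
The sequence of complexes
\[
0\to C(0)\to D^0\to D^1\to\dots\to D^n\to0
\]
is exact.
\end{lemma}
\begin{proof}
The maps preserve $d$, so we can fix it. The component of $D^\bullet$ of degree $d$ is the tensor product of $C(d)$ with the augmented cochain complex of the simplex with vertices $\{i:d_i<0\}$. It is exact if this set is nonempty. If the set is empty, the condition $|d|\le0$ forces $d=0$.
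\end{proof}

Let $Z^p=\ker(D^p\to D^{p+1})$. We obtain short exact sequences of complexes
\begin{equation}\label{eq:short}
0\to Z^p\to D^p\to Z^{p+1}\to0\qquad(0\le p\le n),
\end{equation}
with $Z^0=C(0)$, $Z^n=D^n$, and $Z^{n+1}=0$. The key step is the following vanishing statement, proved in the next section.

\begin{proposition}\label{pp:vanishing}
Suppose $a,b\ge n-1$. Then $H_j(C^A)=0$ for every $A\subset[n]$ and every $j<|A|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
By \eqref{eq:short} for $p=0$, the cokernel of \eqref{eq:map} embeds in $H_0(Z^1)$. For $1\le p\le n$, Proposition~\ref{pp:vanishing} gives $H_{p-1}(D^p)=0$, so the connecting map $H_p(Z^{p+1})\to H_{p-1}(Z^p)$ is surjective. Thus $H_0(Z^1)$ is a quotient of $H_n(Z^{n+1})=0$.
\end{proof}

\section{Proof of Proposition~\ref{pp:vanishing}}\label{sc:proof}
Fix $A\subset[n]$ with complement $B$. Let $M_B=\bigotimes_{i\in B}M_i$; this is the trivial representation if $B$ is empty.

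\begin{lemma}\label{lm:graded}
Suppose $H_j(C^A)\ne0$. Then there are an irreducible summand $W_\kappa\subset M_B$ and a subset $I\subset[a+b]$ with $|I|=a$ and $\ell(I)=j$ such that
\begin{equation}\label{eq:excess}
\kappa(I)\ge\frac{a}{a+b}|\kappa|+|A|-j.
\end{equation}
\end{lemma}
\begin{proof}
Filter $C^A$ by the value of $\sum_{i\in A}d_i$. The filtration is finite. The operators $\partial_i$ with $i\in A$ increase this value, and the others preserve it. Hence the associated graded complex has differential $\sum_{i\in B}\partial_i$. It is the direct sum, over all collections $(d_i)_{i\in A}$ of negative integers, of the complexes
\[
\Bigl(\textstyle\bigwedge^\bullet\fn\otimes M_B\otimes\bigotimes_{i\in A}M_{i,d_i}\Bigr)^{(r)},
\]
in which $\fn$ acts only on $M_B$. For one of these collections we must therefore have
\[
\Bigl(H_j(\fn,M_B)\otimes\textstyle\bigotimes_{i\in A}M_{i,d_i}\Bigr)^{(r)}\ne0.
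\]
Apply Theorem~\ref{th:Kostant} and compare $U_1$-degrees. We find $W_\kappa\subset M_B$ and $I$ with $\ell(I)=j$ such that
\[
j+\kappa(I)+\chi(A)+\sum_{i\in A}d_i=ar=\chi(A)+\chi(B).
\]
As $d_i\le-1$ for $i\in A$, this gives $\kappa(I)\ge\chi(B)+|A|-j$. Finally, $|\kappa|=\psi(B)$, and the proportionality of $\chi$ and $\chi'$ gives $\chi(B)=\frac{a}{a+b}\psi(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pp:vanishing}]
Suppose $H_j(C^A)\ne0$ with $j<|A|$, and take $\kappa$ and $I$ as in Lemma~\ref{lm:graded}. Then
\[
\kappa(I)>\frac{a}{a+b}|\kappa|.
\]
If $A=[n]$, then $\kappa=0$, and this inequality is false. Otherwise $\ell(I)=j\le n-2<\min(a,b)$, and the inequality contradicts Lemma~\ref{lm:estimate}.
\end{proof}

\begin{remark*}
The argument has a geometric reading, which is not needed above. The equation $tP\subset Q$, for a diagonal operator $t\in\kk^n$ and two subspaces $P,Q$ of the same dimension, describes the graph of the $T$-action when $t$ is invertible. The complex $C$ plays the role of the Koszul complex of this equation, and $C^A$ accounts for poles along the stratum where exactly the coordinates $t_i$ with $i\in A$ vanish. The graded pieces in Lemma~\ref{lm:graded} are skew Howe dual versions of the Littlewood complexes studied by S.~Sam, A.~Snowden, and J.~Weyman (\cite{SSW}).
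\end{remark*}

\section{Generators and relations}\label{sc:ring}
From now on, the spaces $E_i$ are lines.

\subsection{Generators}
\begin{proof}[Proof of Theorem~\ref{th:gen}]
If $k,l\ge k_0$, then $km,lm\ge n-1$, and Theorem~\ref{th:mult} gives $R_kR_l=R_{k+l}$. In particular, $R_k=R_{k_0}R_{k-k_0}$ for $k\ge2k_0$, which proves (1). Statement (2) follows by induction on the degree.

For $\chi=(r,\dots,r)$, we have $m=n$ and $k_0=1$, so $R(\chi)$ is generated in degree one. It is the ring of invariants of the diagonal torus of $\SL_n$ in the normal domain $\bigoplus_aV_a$, and is therefore normal. This proves (3).
\end{proof}

\begin{corollary}
Let $X\subset\Gr(r,n)$ be a $T$-stable closed subvariety that meets the semistable locus. Suppose that its homogeneous coordinate ring in the Pl\"ucker embedding is normal, as is the case for Schubert varieties. Then $X/\!\!/T$ is projectively normal for the descent of $O(n)$.
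\end{corollary}
\begin{proof}
The ring of torus invariants in the coordinate ring of $X$ is normal. Since taking invariants is exact, this ring is a quotient of $R(r,\dots,r)$. Hence it is generated in degree one.
\end{proof}

\subsection{Relations}
Assume the hypotheses of Theorem~\ref{th:rel}. Write $\one=(1,\dots,1)$, and form the complex $C$ for $a=kn$, $b=ln$, $\chi=kr\one$, and $\chi'=lr\one$. Coprimality extends the range of Proposition~\ref{pp:vanishing} by one.

\begin{lemma}\label{lm:next}
If $A\subset[n]$ is nonempty and proper, then $H_{|A|}(C^A)=0$.
\end{lemma}
\begin{proof}
Suppose not, and take $\kappa$ and $I$ as in Lemma~\ref{lm:graded}. We have $\ell(I)=|A|\le n-1<\min(a,b)$. By \eqref{eq:excess}, equality holds in Lemma~\ref{lm:estimate}.

The number $|\kappa|/(a+b)=r|B|/n$ is not an integer, so $\kappa$ is not constant. Choose $s$ with $\kappa_s>\kappa_{s+1}$, and write $u=u_s$, $v=v_s$. Then $u/a+v/b=1$. Together with \eqref{eq:uv}, this gives
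\begin{equation}\label{eq:equal}
u=\frac{as}{a+b},\qquad v=\frac{b(a+b-s)}{a+b}.
\end{equation}
In particular, $u,v\ge1$. Also $u+v\ge\min(a,b)\ge n$, and so
\[
n-1\ge|A|=\ell(I)\ge uv\ge u+v-1\ge n-1.
\]
It follows that $|B|=1$ and $\min(u,v)=1$. But if $|B|=1$, then $M_B=\bigwedge^{(k+l)r}U$, which forces $s=(k+l)r$. Now \eqref{eq:equal} gives $u=kr\ge2$ and $v=l(n-r)\ge2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rel}]
By \eqref{eq:short}, the kernel of \eqref{eq:map} is the image of the connecting map $H_1(Z^1)\to C(0)$. Lemma~\ref{lm:next} gives $H_p(D^p)=0$ for $1\le p\le n-1$, so the connecting maps $H_{p+1}(Z^{p+1})\to H_p(Z^p)$ are surjective in this range. Thus the kernel is the image of the composition
\[
\delta:H_n(Z^n)\to H_{n-1}(Z^{n-1})\to\dots\to H_0(Z^0)=C(0).
\]

The complex $Z^n=C^{[n]}$ vanishes in degrees below $n$, and its term of degree $n$ is $C(-\one)$. So $H_n(Z^n)$ is a quotient of $C(-\one)$. Take $y\in C(-\one)$, and set
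\[
y_p=\partial_{p+1}\cdots\partial_ny\qquad(0\le p\le n).
\]
This element has $d_i=-1$ for $i\le p$ and $d_i=0$ for $i>p$. Viewed in the summand $C^{[p]}\subset D^p$, it belongs to $Z^p$.

For $p\ge1$, the same element $y_p$, viewed in $C^{[p-1]}\subset D^{p-1}$, is a lift of it up to sign. The differential of this lift is $\partial_py_p=y_{p-1}$. Indeed, $\partial_iy_p$ vanishes in $C^{[p-1]}$ for $i<p$ because it has $d_i=0$, and it vanishes for $i>p$ because $\partial_i^2=0$. Hence
\[
\delta[y]=\pm\,\partial_1\cdots\partial_ny,
\]
and the kernel of \eqref{eq:map} is $\partial_1\cdots\partial_nC(-\one)$.

The operator $\partial_1\cdots\partial_n$ is defined and $L$-equivariant on all of $\bigwedge^n\fn\otimes M(-\one)$. Since $\beta$ factors through the projection to $\Lambda^{(r)}$, the kernel of $R_k\otimes R_l\to R_{k+l}$ equals
\[
\beta\bigl(\partial_1\cdots\partial_n(\textstyle\bigwedge^n\fn\otimes M(-\one))\bigr).
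\]
Finally, let $\xi^{(i)}$ denote the action of $\xi\in\fn$ on the factor $M_i$. By \eqref{eq:CE},
\[
\partial_1\cdots\partial_n(\xi_1\wedge\dots\wedge\xi_n\otimes w)=\pm\det\bigl(\xi_s^{(i)}\bigr)_{1\le i,s\le n}\cdot w.
\]
Taking the $\xi_s$ to be matrix units and $w$ to be a monomial, we obtain the spanning set in the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS} S.~Bakshi, S.~S. Kannan, and K.~V. Subrahmanyam.
Torus quotients of Richardson varieties in the Grassmannian.
\emph{Comm. Algebra} 48, 2020.

\bibitem{DO} I.~Dolgachev and D.~Ortland.
Point sets in projective spaces and theta functions.
\emph{Ast\'erisque} 165, 1988.

\bibitem{Howard} B.~J. Howard.
Matroids and geometric invariant theory of torus actions on flag spaces.
\emph{J. Algebra} 312, 2007.

\bibitem{HM} B.~J. Howard and T.~B. McAllister.
Degree bounds for type $A$ weight rings and Gelfand--Tsetlin semigroups.
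\emph{J. Algebraic Combin.} 34, 2011.

\bibitem{HMSV} B.~Howard, J.~Millson, A.~Snowden, and R.~Vakil.
The equations for the moduli space of $n$ points on the line.
\emph{Duke Math. J.} 146, 2009.

\bibitem{Howe} R.~Howe.
Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond.
In \emph{The Schur lectures (1992)}, Israel Math. Conf. Proc. 8, 1995.

\bibitem{Kannan} S.~S. Kannan.
Torus quotients of homogeneous spaces.
\emph{Proc. Indian Acad. Sci. Math. Sci.} 108, 1998.

\bibitem{Kempe} A.~B. Kempe.
On regular difference terms.
\emph{Proc. London Math. Soc.} 25, 1894.

\bibitem{Kostant} B.~Kostant.
Lie algebra cohomology and the generalized Borel--Weil theorem.
\emph{Ann. of Math. (2)} 74, 1961.

\bibitem{NPJ} A.~Nayek, S.~K. Pattanayak, and S.~Jindal.
Projective normality of torus quotients of flag varieties.
\emph{J. Pure Appl. Algebra} 224, 2020.

\bibitem{NS} A.~Nayek and P.~Saha.
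Torus quotient of the Grassmannian $G_{n,2n}$.
\emph{C. R. Math. Acad. Sci. Paris} 361, 2023.

\bibitem{SSW} S.~V. Sam, A.~Snowden, and J.~Weyman.
Homology of Littlewood complexes.
\emph{Selecta Math. (N.S.)} 19, 2013.

\end{thebibliography}
\end{document}
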